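# A Short Proof that Unrestricted Blocking Decides Description Logics with Full Role Negation and Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and Tishkovsky showed that a tableau calculus with unrestricted blocking is sound, complete and terminating for $\mathcal{ALBO}^{\mathsf{id}}$, the extension of $\mathcal{ALC}$ with Boolean role operators, inverse, identity and singleton concepts. Their proof imports the finite model property of two-variable first-order logic. We give a shorter proof that does not need this import. A finite model is obtained by restricting an arbitrary model and rewiring some of its pairs in a single step. Completeness follows by looking at a lightest false assertion, and termination by counting along one branch. The NExpTime upper bound comes from the same count. We also repair a small omission in the original rules.

## 1. Introduction

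Almost every description logic can say that a referee reads only submitted papers, by the concept $\neg\exists\,\mathsf{reads}.\neg\mathsf{submitted}$. To say that a programme chair reads every submitted paper, one negates the role instead and writes $\neg\exists\neg\mathsf{reads}.\mathsf{submitted}$. This concept constrains elements to which the chair has no link. Each new individual in a tableau derivation can therefore affect all the earlier ones, which is an obstacle to the usual loop checks.

Schmidt and Tishkovsky [2007; 2012] overcame the obstacle with *unrestricted blocking*, a rule that guesses whether two individuals are equal. The main theorem of their 2012 paper is that the resulting calculus is sound, complete and terminating for $\mathcal{ALBO}^{\mathsf{id}}$. Their proof translates concepts into two-variable logic in order to obtain finite models. It establishes completeness by a simultaneous induction on concepts and roles, and derives termination by comparing the size of a branch with the size of the model extracted from it. General frameworks for this kind of blocking [Schmidt and Tishkovsky 2008; 2011] likewise take a finite model property as a hypothesis.

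The finite model property of two-variable logic is due to Mortimer [1975]. The standard proof, with an exponential bound, is by Grädel, Kolaitis and Vardi [1997], who let three sets of elements supply witnesses for each other in a circle. Ma and Tan [2019] give a short combinatorial proof. Variants that retain part of the given model and redefine some pairs appear in Kieroński and Otto [2012], Bednarczyk and Grange [2025], and Bednarczyk, Kojelis and Szymański [2026]. Section 3 is a streamlined construction of this kind, and the ideas of circular witnessing and of keeping scarce types whole come from this line of work.

In this paper we prove the theorem of Schmidt and Tishkovsky from the definitions. The proof has three parts.

- *Finite models.* One colouring modulo $2m+1$ assigns all the new witnesses at once. No translation, normal form or copying of elements is needed.
- *Completeness.* A single minimal counterexample handles concepts, roles and blocking together. Ten rules are dismissed by the same observation, and only three cases require an argument.
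- *Termination.* On a branch that follows a finite model, an existential concept is eventually expanded at most once per element, apart from individuals named in the input.

The calculus, the model extracted from a branch, and the idea of following a model down a tableau are Schmidt and Tishkovsky's. Reasoning from a minimal false formula is a standard technique; see Bachmair and Ganzinger [2001].

One correction is necessary. The rules printed in the arXiv version of the source overlook individuals that occur only as targets of links, and are incomplete for that reason. We add one bookkeeping rule. Section 9 gives a counterexample to the printed version, and shows that a trivial rewriting of the input can replace the added rule.

Section 2 fixes the logic and Section 3 constructs finite models. Sections 4 and 5 describe the calculus and its blocking mechanism. Soundness and completeness are proved in Section 6, and termination in Section 7. Section 8 derives decision procedures, and Section 9 compares our treatment with the original.

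## 2. Syntax and Semantics of $\mathcal{ALBO}^{\mathsf{id}}$

We use countable alphabets of individuals $a,b$, concept symbols $A$ and role symbols $P,Q$, and assume an unlimited supply of fresh individuals. Concepts and roles are generated by

$$
C,D ::= A \mid \{a\} \mid \neg C \mid C\sqcup D \mid \exists R.C,
\qquad
R,R' ::= Q \mid \mathsf{id} \mid \neg R \mid R\sqcup R' \mid R^{-1}.
$$

A *model* $\mathcal I$ has a non-empty domain $\Delta^{\mathcal I}$ and interprets individuals, concept symbols and role symbols as elements, subsets and binary relations. The operators $\neg$, $\sqcup$ and ${}^{-1}$ denote complement, union and converse, and $\mathsf{id}$ denotes equality. Further,

$$
\{a\}^{\mathcal I}=\{a^{\mathcal I}\},\qquad
(\exists R.C)^{\mathcal I}=\{x\mid (x,y)\in R^{\mathcal I}\text{ for some }y\in C^{\mathcal I}\}.
$$

An *input* is a non-empty set $\mathcal S$ of concepts. It is *satisfied* in $\mathcal I$ if some element belongs to all its members. We write $\mathsf{sub}(\mathcal S)$ for the set of subconcepts of its members. For finite $\mathcal S$, let $n$ be its total length, $k$ the number of individuals in it, and $m$ the number of concepts of the form $\exists R.D$ in $\mathsf{sub}(\mathcal S)$.

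## 3. Effective Finite Model Property

**Theorem 3.1.** *Every satisfiable finite input $\mathcal S$ is satisfied in a model with at most $3\cdot 2^n$ elements.*

*Proof.* Let $\mathcal S$ be satisfied in $\mathcal I$. Write $x\equiv y$ if $x$ and $y$ belong to the same concepts of $\mathsf{sub}(\mathcal S)$, and call the equivalence classes *types*. An element is *rare* if its type has at most $2m$ elements, and *common* otherwise.

List the existential concepts of $\mathsf{sub}(\mathcal S)$ as $\exists R_j.D_j$ for $1\le j\le m$. For $x\in(\exists R_j.D_j)^{\mathcal I}$, choose a witness $f_j(x)\in D_j^{\mathcal I}$ with $(x,f_j(x))\in R_j^{\mathcal I}$. For all other $x$, put $f_j(x)=x$.

*The domain.* Let $W$ consist of the rare elements, their images under the $f_j$, and $2m+1$ selected elements of each type of common elements. Choose a colouring $c:W\to\mathbb Z_{2m+1}$ under which the selected elements of each such type receive all the colours. The set $W$ meets every type. In particular it contains $a^{\mathcal I}$ whenever $\{a\}\in\mathsf{sub}(\mathcal S)$, since $a^{\mathcal I}$ is then alone in its type.

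*The pairs.* We define a map $p:W^2\to(\Delta^{\mathcal I})^2$, which tells each pair which old pair to imitate. For each $x\in W$ and each $j$ such that $x$ and $y=f_j(x)$ are distinct and both common, take the selected element $z\equiv y$ with $c(z)=c(x)+j$, and set

$$
p(x,z)=(x,y),\qquad p(z,x)=(y,x).
$$

On all remaining pairs $p$ is the identity. The residues $\pm1,\dots,\pm m$ are distinct and non-zero. Hence $x\neq z$, and the unordered pair $\{x,z\}$ determines both $x$ and $j$. So no pair is redefined twice. The map has three properties.

1. If $p(u,v)=(u',v')$, then $u'\equiv u$ and $v'\equiv v$.
2. If $p(u,v)=(u',v')$, then $p(v,u)=(v',u')$, and $u'=v'$ iff $u=v$.
3. For all $x\in W$ and all $j$, there is $z\in W$ with $p(x,z)=(x,f_j(x))$.

The first two are immediate, and so is the third when $x$ and $f_j(x)$ are distinct and both common. Otherwise $f_j(x)$ is equal to $x$, is rare, or is the image of a rare element, so it lies in $W$. Since only pairs of distinct common elements were redefined, we can take $z=f_j(x)$.

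*The model.* Define $\mathcal J$ on $W$ by $A^{\mathcal J}=A^{\mathcal I}\cap W$ and $Q^{\mathcal J}=p^{-1}(Q^{\mathcal I})$. Let $a^{\mathcal J}=a^{\mathcal I}$ if this element is in $W$, and let $a^{\mathcal J}$ be arbitrary otherwise. Preimages respect union and complement. By (2), preimages under $p$ also respect converse and equality. Thus $R^{\mathcal J}=p^{-1}(R^{\mathcal I})$ for every role $R$.

We show by induction that $D^{\mathcal J}=D^{\mathcal I}\cap W$ for all $D\in\mathsf{sub}(\mathcal S)$. Only $D=\exists R_j.D_j$ is not immediate.

Suppose $x\in D^{\mathcal J}$, with witness $z$, and let $p(x,z)=(x',z')$. Then $(x',z')\in R_j^{\mathcal I}$, and $z'\equiv z\in D_j^{\mathcal I}$. So $x'\in D^{\mathcal I}$, and $x\equiv x'$ gives $x\in D^{\mathcal I}$.

Conversely, suppose $x\in D^{\mathcal I}\cap W$, and take $z$ from (3). Then $(x,z)\in R_j^{\mathcal J}$, and $z\equiv f_j(x)\in D_j^{\mathcal I}$. So $z\in D_j^{\mathcal J}$ and $x\in D^{\mathcal J}$.

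As $W$ meets every type, $\mathcal S$ is satisfied in $\mathcal J$.

*The size.* Each subconcept accounts for its outermost symbol in the input, and each existential one also for a symbol of its role. Hence $|\mathsf{sub}(\mathcal S)|\le n-m$, and there are at most $2^{n-m}$ types. Each type contributes at most $\max\{2m(m+1),\,2m+1\}\le 3\cdot2^m$ elements to $W$. ∎

## 4. Tableau Calculus

An *assertion* $a:C$ is *true* in $\mathcal I$ if $a^{\mathcal I}\in C^{\mathcal I}$. Its *label* is $a$. An assertion $a:\exists R.\{b\}$ is a *link*.

As in the source, inverses in the input are first pushed inwards by the equivalences

$$
(R\sqcup R')^{-1}=R^{-1}\sqcup R'^{-1},\quad
(\neg R)^{-1}=\neg(R^{-1}),\quad
(R^{-1})^{-1}=R,\quad
\mathsf{id}^{-1}=\mathsf{id}.
$$

This changes the length by at most a constant factor, and from now on $\mathcal S$ denotes the result. The rules only pass from roles to their subroles, so throughout a derivation inverse is applied to role symbols only.

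The rules are listed below. Premises are separated from conclusions by $/$, and alternative sets of conclusions by $\mid$.

*Decomposition rules.*

$$
\begin{array}{ll}
(\neg\neg) & a:\neg\neg C\ \ /\ \ a:C\\
(\sqcup) & a:C\sqcup D\ \ /\ \ a:C\ \mid\ a:D\\
(\neg\sqcup) & a:\neg(C\sqcup D)\ \ /\ \ a:\neg C,\ a:\neg D\\
(\exists) & a:\exists R.C\ \ /\ \ a:\exists R.\{b\},\ b:C\qquad(b\text{ fresh, }C\text{ not a singleton})\\
(\exists\sqcup) & a:\exists(R\sqcup R').\{b\}\ \ /\ \ a:\exists R.\{b\}\ \mid\ a:\exists R'.\{b\}\\
(\exists^{-1}) & a:\exists R^{-1}.\{b\}\ \ /\ \ b:\exists R.\{a\}\\
(\exists\neg) & a:\exists\neg R.\{b\}\ \ /\ \ a:\neg\exists R.\{b\}\\
(\exists\mathsf{id}) & a:\exists\mathsf{id}.\{b\}\ \ /\ \ a:\{b\}\\
(\neg\exists\sqcup) & a:\neg\exists(R\sqcup R').C\ \ /\ \ a:\neg\exists R.C,\ a:\neg\exists R'.C\\
(\neg\exists\mathsf{id}) & a:\neg\exists\mathsf{id}.C\ \ /\ \ a:\neg C
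\end{array}
$$

*Propagation rules.*

$$
\begin{array}{ll}
(\neg\exists) & a:\neg\exists R.C,\ a:\exists R.\{b\}\ \ /\ \ b:\neg C\\
(\neg\exists^{-1}) & a:\neg\exists R^{-1}.C,\ b:\exists R.\{a\}\ \ /\ \ b:\neg C\\
(\neg\exists\neg) & a:\neg\exists\neg R.C,\ b:\{b\}\ \ /\ \ a:\exists R.\{b\}\ \mid\ b:\neg C
\end{array}
$$

*Closure and equality rules.*

$$
\begin{array}{llll}
(\bot) & a:C,\ a:\neg C\ \ /\ \ \bot\qquad & (\mathrm{mon}) & a:\{b\},\ b:C\ \ /\ \ a:C\\
(\mathrm{sym}) & a:\{b\}\ \ /\ \ b:\{a\} & (\neg\mathrm{sym}) & a:\neg\{b\}\ \ /\ \ b:\neg\{a\}\\
(\mathrm{refl}) & a:C\ \ /\ \ a:\{a\} & (\mathrm{link}) & a:\exists R.\{b\}\ \ /\ \ b:\{b\}
\end{array}
$$

The rule (link) is the addition announced in the introduction.

A *tableau* for $\mathcal S$ is a tree of sets of assertions with root $\{a_0:C\mid C\in\mathcal S\}$, where $a_0$ is fresh. At each inner node one *rule instance*, that is, a rule with a list of premises from the node, is applied. Each alternative gives a child, obtained by adding its conclusions to the node. No instance is applied twice on a branch.

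A branch ends and is *closed* when $(\bot)$ is applied. All other branches are *open*. A tableau is closed if all its branches are, and open otherwise. We identify a branch with the union of its nodes. Tableaux are always *fully expanded*: on an open branch every instance whose premises appear is applied, unless condition (c1) below forbids it.

The calculus is *sound* if all tableaux for satisfiable inputs are open, and *complete* if every unsatisfiable input has a closed tableau. It is *terminating* if, for finite inputs, closed tableaux are finite and open tableaux have a finite open branch.

## 5. Unrestricted Blocking

Let $<$ order the individuals of a branch by first appearance. Those in the root are well-ordered arbitrarily, so $<$ is a well-order. The blocking mechanism consists of the rule

$$
(\mathrm{ub})\qquad a:\{a\},\ b:\{b\}\ \ /\ \ a:\{b\}\ \mid\ a:\neg\{b\}
$$

and two conditions.

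- **(c1)** Once $a:\{b\}$ has appeared with $a<b$, the label $b$ is *blocked*, and $(\exists)$ is not applied to assertions with label $b$.
- **(c2)** Every open branch has a *threshold* node, from which onwards $(\exists)$ is applied only when (ub) has been applied to every ordered pair of labels then present.

We write $T$ for the resulting calculus of twenty rules. A tableau is *eager* if the root is a threshold for every branch.

Every input has an eager tableau. To build one, fix an enumeration of all possible rule instances and alternate two actions. First use (refl) and (ub) to compare all pairs of labels, which takes finitely many steps because a node has finitely many labels. Then apply the first permitted instance not yet applied. Each instance has finitely many predecessors in the enumeration, so none is postponed forever.

## 6. Soundness and Completeness

**Lemma 6.1.** *Let $\mathcal S$ be satisfied in $\mathcal I$. Every tableau for $\mathcal S$ has an open branch that is true in $\mathcal I$, after suitably reinterpreting the individuals not occurring in $\mathcal S$.*

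*Proof.* Interpret $a_0$ as an element belonging to all members of $\mathcal S$, and descend from the root. If a node is true, then $(\bot)$ does not apply to it, and any other rule yields a true child. For $(\exists)$ we interpret the fresh individual as a witness. No individual is reinterpreted after it has appeared, so the resulting branch is true. ∎

Now let $\mathcal B$ be any open branch. Write $a\sim b$ if $a:\{b\}\in\mathcal B$. By (refl), (sym) and (mon), this is an equivalence relation on the labels of $\mathcal B$, and *equivalent labels carry the same concepts*. By (sym), ($\neg$sym) and (link), $b$ is a label whenever $\mathcal B$ contains $a:\{b\}$, $a:\neg\{b\}$ or $a:\exists R.\{b\}$.

The model $\mathcal I(\mathcal B)$ has the classes $\|a\|$ of labels as its elements. It interprets each label $a$ as $\|a\|$, and other individuals arbitrarily. The remaining symbols are interpreted by

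$$
\begin{aligned}
\|a\|\in A^{\mathcal I(\mathcal B)}&\iff a:A\in\mathcal B,\\
(\|a\|,\|b\|)\in Q^{\mathcal I(\mathcal B)}&\iff a:\exists Q.\{b'\}\in\mathcal B\ \text{ for some }b'\sim b.
\end{aligned}
$$

These conditions do not depend on the choice of representatives.

The *weight* of an assertion is the sum of the weights of the symbols in its concept. Singletons weigh $0$ and role negation weighs $2$. All other operators, the concept and role symbols, and $\mathsf{id}$ weigh $1$. Each of the ten decomposition rules then has the following property.

> (D) All conclusions are lighter than the premise, and each alternative implies the premise in every model.

For $(\exists)$ this uses that $C$ is not a singleton, and for $(\exists\neg)$ that role negation outweighs concept negation. For the other rules it is evident.

**Lemma 6.2.** *Every assertion of an open branch $\mathcal B$ is true in $\mathcal I(\mathcal B)$.*

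*Proof.* Suppose not, and choose a false assertion $a:E\in\mathcal B$ of least weight. Equivalent labels carry the same concepts and denote the same element, so we may take $a$ to be the least member of its class. Then $a$ is never blocked.

If $a:E$ were the premise of a decomposition rule, one alternative would lie in $\mathcal B$. By (D) and minimality that alternative would be true, and so would $a:E$. Therefore $E$ has one of the forms

$$
A,\quad \{b\},\quad \exists Q.\{b\},\quad \neg A,\quad \neg\{b\},\quad
\neg\exists Q.C,\quad \neg\exists Q^{-1}.C,\quad \neg\exists\neg R'.C.
$$

The first three forms are true by the definition of $\mathcal I(\mathcal B)$. If $a:\neg A$ or $a:\neg\{b\}$ were false, then $a:A$ or $a:\{b\}$, respectively, would be in $\mathcal B$ and would close it.

So $E=\neg\exists R.C$, and there is a label $b$ with $(\|a\|,\|b\|)\in R^{\mathcal I(\mathcal B)}$ and $\|b\|\in C^{\mathcal I(\mathcal B)}$. For every $b'\sim b$, the assertion $b':\neg C$ is false and lighter than $a:E$. There are three cases.

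- $R=Q$. The branch contains $a:\exists Q.\{b'\}$ for some $b'\sim b$, and $(\neg\exists)$ yields $b':\neg C$.
- $R=Q^{-1}$. The branch contains $b:\exists Q.\{a'\}$ for some $a'\sim a$. It also contains $a':E$, so $(\neg\exists^{-1})$ yields $b:\neg C$.
- $R=\neg R'$. The rule $(\neg\exists\neg)$ yields $b:\neg C$ or $a:\exists R'.\{b\}$. The latter is also false and lighter than $a:E$.

Each case contradicts minimality. ∎

**Theorem 6.3 (Soundness and Completeness).** *For every input $\mathcal S$, finite or infinite, and every tableau for $\mathcal S$, the tableau is open iff $\mathcal S$ is satisfiable. Hence $T$ is sound and complete.*

*Proof.* Apply Lemma 6.1 in one direction, and Lemma 6.2 to the root assertions in the other. ∎

## 7. Termination Through Unrestricted Blocking

In this section $\mathcal S$ is finite.

**Lemma 7.1.** *On any branch, $(\exists)$ is applied only to concepts in $\mathsf{sub}(\mathcal S)$. A branch with $i$ individuals has at most $80(n+i)^6$ steps.*

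*Proof.* Let $D$ range over the members of $\mathsf{sub}(\mathcal S)$ and the singletons, and let $R$ range over the roles occurring in $\mathcal S$, including subroles. Every concept on the branch has one of the forms

$$
D,\qquad \neg D,\qquad \exists R.\{b\},\qquad \neg\exists R.D,
$$

since this holds at the root and each rule preserves it. The first claim follows.

There are at most $n+i$ choices for $D$ and $n$ for $R$. So there are at most $2i(n+1)(n+i)\le2(n+i)^3$ assertions. Each of the twenty rules has at most two premises, and no instance is repeated. ∎

**Lemma 7.2.** *Let $\mathcal B$ be an open branch that is true in a model with $N$ elements. From its threshold onwards, $(\exists)$ is applied on $\mathcal B$ at most $m(N+k)$ times.*

*Proof.* The $k$ individuals of the input account for at most $mk$ applications. Every other individual is a label from its first appearance.

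Suppose two of these other individuals $a<b$ denote the same element, and $(\exists)$ is applied to an assertion with label $b$ at or after the threshold. At that moment $a$ is already a label. By (c2), the rule (ub) has been applied to $(a,b)$. Since $\mathcal B$ is true, the outcome was $a:\{b\}$. So $b$ is blocked, contrary to (c1).

Hence, from the threshold onwards, at most one such individual per element is expanded. By Lemma 7.1, each is expanded at most $m$ times. ∎

**Theorem 7.3 (Termination).** *The calculus $T$ is terminating.*

*Proof.* A closed tableau is finitely branching and has no infinite branch, so it is finite by König's lemma.

If a tableau is open, then $\mathcal S$ is satisfiable by Theorem 6.3, and has a finite model by Theorem 3.1. Lemma 6.1 gives an open branch that is true in a finite model. Only finitely many steps precede its threshold, so by Lemma 7.2 it contains finitely many applications of $(\exists)$. No other rule creates individuals. By Lemma 7.1, the branch is finite. ∎

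On this branch, (ub) identifies any two labels that denote the same element. The model extracted from it therefore also has at most $3\cdot2^n$ elements.

## 8. Decision Procedures

The proof of Theorem 7.3 is quantitative. If $(\exists)$ is applied $t$ times before the threshold, the branch it finds has

$$
i\le 1+k+t+m(3\cdot2^n+k)
$$

individuals. Since $k,m\le n$, we have $n+i\le t+5n2^n$. By Lemma 7.1, the branch has at most

$$
\beta(n,t)=80\,(t+5n2^n)^6
$$

steps. For eager tableaux, $t=0$.

**Theorem 8.1.** *Following one branch of an eager tableau non-deterministically, for at most $\beta(n,0)$ steps, decides satisfiability in NExpTime.*

*Proof.* Accept iff the branch becomes fully expanded and open within the bound. Acceptance implies satisfiability by Lemma 6.2, and every satisfiable input has an accepting run by the estimate above. The bound is $2^{O(n)}$, and each step takes time polynomial in it. ∎

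This is optimal, since satisfiability is already NExpTime-hard for Boolean modal logic [Lutz and Sattler 2002].

A deterministic procedure is *fair* if, left running, it would build a fully expanded tableau satisfying (c1) and (c2) and would reach each of its nodes. Breadth-first search and iterative deepening are fair, provided no permitted rule instance is postponed forever.

**Theorem 8.2.** *Every fair procedure decides $\mathcal{ALBO}^{\mathsf{id}}$ and its sublogics. So does depth-first search cut off after $\beta(n,t)$ steps per branch, where $t$ is a given bound on the number of applications of $(\exists)$ before the threshold.*

*Proof.* By Theorems 6.3 and 7.3, a fair procedure reaches the end of an open branch if the input is satisfiable, and exhausts a finite closed tableau otherwise. The cut-off search explores a finite tree, which contains a fully expanded open branch iff the input is satisfiable. ∎

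## 9. Discussion

**What has been simplified.** The source obtains finite models from the theorem of Grädel, Kolaitis and Vardi. Its proof passes to Scott normal form, sets aside the uniquely realised types and their witnesses, builds three layers of new elements, and fills in the remaining pairs. Ma and Tan also use Scott normal form, and colour the edges of a new graph in three stages. In Theorem 3.1 an untouched pair keeps its old relations, so nothing has to be filled in. The colour difference handles witnesses within a type and between types alike.

The original completeness lemma proves three statements simultaneously, and blocking is discussed afterwards. Lemma 6.2 proves one statement, and accounts for blocking by its choice of the least label. The original termination proof bounds expansions per class of the extracted model, relates the finiteness of that model to the finiteness of the branch, and constructs a surjection onto it. Lemma 7.2 counts directly in the guiding model and needs none of these steps.

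**The added rule.** Let $D=\exists Q^{-1}.A$, and consider

$$
\mathcal S=\{A,\ \ \exists Q.\{b\},\ \ \neg\exists P.D,\ \ \neg\exists\neg P.D\}.
$$

The first two concepts force $b$ into $D$, and the last two force $D$ to be empty. So $\mathcal S$ is unsatisfiable. Yet the root together with $a_0:\{a_0\}$ and $a_0:\neg D$ contains no clash, and contains an alternative of every applicable rule instance other than (link). Without (link), every tableau for $\mathcal S$ therefore has an open branch, on which $b$ never becomes a label. The source intends assertions $b:\{b\}$ to record the individuals on a branch, and (link) supplies the missing case.

The printed rules can be kept unchanged if the input is rewritten instead. Replace each subconcept $\exists R.\{b\}$ by the equivalent $\exists R.\neg\neg\{b\}$. Links then arise only from $(\exists)$, $(\neg\exists\neg)$, $(\exists^{-1})$, $(\exists\sqcup)$ and (mon), and by induction their targets are labels. This is the only fact for which we used (link). All our results thus hold for the printed rules on inputs with no subconcept $\exists R.\{b\}$, and every input can be put in this form in linear time.

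**Conventions.** We have made three points explicit.

- A set of concepts must be satisfied at a common element, as the root of a tableau demands.
- The order $<$ is a well-order, which is automatic for finite inputs.
- Condition (c2) covers all ordered pairs of labels, and so includes the (refl) steps that enable (ub). The original termination argument uses it in this way, when it takes equalities to be detected before the next application of $(\exists)$.

Our remarks on the source refer to its arXiv version. We have not compared them with the journal version.

## 10. Conclusion

We have given a self-contained proof that the tableau calculus with unrestricted blocking is sound, complete and terminating for $\mathcal{ALBO}^{\mathsf{id}}$, and that it yields a decision procedure of optimal complexity. The finite model property, previously the main imported ingredient, is proved directly by a single rewiring of pairs.
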